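# Propositional team logics with arbitrary union closed atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the expressive power of every extension of classical propositional team logic by union closed atoms, and we give each extension a sound and complete natural deduction system. Both results hold under lax and under strict semantics. Expressive completeness is decided by a test on one team with two rows. For the logics that pass this test, strict definability is described by explicit inequalities. We also show that locality is neither necessary nor sufficient for interpolation. This settles three problems raised by Yang.

## 1. Introduction

This paper concerns extensions of classical propositional logic $\mathbf{CPL}$ by atoms that are closed under unions. The setting is team semantics, which goes back to Hodges [12] and underlies Väänänen's dependence logic [14]. Formulas are evaluated on sets of valuations, called teams. The standard union closed atoms are Galliani's inclusion atom $\subseteq$ [5], the anonymity atom $\Upsilon$, and the inconstancy atom $\neq$. A disjunction divides a team into two parts, which may overlap in *lax* semantics and must be disjoint in *strict* semantics.

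The closest earlier work is Yang's paper [15]. Building on Yang and Väänänen [16] and on Hella and Stumpf [11], it shows that four particular families of atoms give logics that define, in lax semantics, all union closed team properties containing the empty team. It also axiomatizes inclusion logic and the logic of the relevant disjunction $\dot\vee$. Three problems are left open there:

1. to axiomatize anonymity logic;
2. to determine the expressive power of these logics under strict semantics;
3. to decide whether interpolation presupposes locality.

Later work axiomatizes modal inclusion logic [1] and logics with variants of the inclusion atom [8], and studies the cost of reducing the arity of atoms [9]. The completeness proofs in [1, 8, 15] use normal forms of particular expressively complete logics. Lück's systems [13] use Boolean negation and so leave the union closed language. Strict inclusion logic has been studied for its complexity [10], and multiteams in a first-order setting [3, 7]. To our knowledge, none of this work solves the three problems.

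We treat an arbitrary set $\mathcal A$ of union closed atoms. We characterize the properties definable in $\mathbf{CPL}(\mathcal A)$ in lax semantics (Theorem 3.2) and in strict semantics (Theorem 3.6), and we axiomatize both consequence relations (Theorem 4.2). Yang's expressive completeness theorem is a special case of a necessary and sufficient test (Corollary 3.3), and anonymity logic is a special case of the axiomatization.

Under strict semantics a formula can count how often a valuation is repeated. We find exactly how far it can count when $\mathcal A$ passes the test (Theorem 3.7). The answer rests on a combinatorial theorem about coloured binary trees. It follows that relevant disjunction, which is equivalent to inclusion atoms in lax semantics, is strictly stronger in strict semantics. It also follows that a counterexample to a strict entailment in variables $N$ needs at most $2^{|N|}-2$ further variables, and that this bound is optimal (Theorem 5.1). Finally, locality and interpolation are independent (Theorem 5.2).

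Section 2 fixes notation. Sections 3, 4 and 5 treat expressive power, axiomatizations and interpolation, and Section 6 lists what remains open.

## 2. Preliminaries

Fix a countably infinite set of variables. The letters $\alpha,\beta,\gamma$ denote classical formulas, and $N$ is a finite set of variables. We write $\phi(N)$ if the variables of $\phi$ lie in $N$. A *team* is a set of valuations (*rows*) with a common domain, and an *$N$-team* has domain $N$.

For a team $X$, let $X{\restriction}N$ be the set of restrictions of its rows to $N$. Let $X_\alpha$ be the set of rows satisfying $\alpha$, and put $X[\mathsf p]=\{v(\mathsf p):v\in X\}$ for a tuple $\mathsf p$ of variables.

**Definition 2.1.** A *union closed atom* of arity $k$ is a family $A$ of subsets of $2^k$ that contains $\emptyset$ and is closed under unions. For a set $\mathcal A$ of such atoms, the formulas of $\mathbf{CPL}(\mathcal A)$ are
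$$\phi::=\alpha\mid A(\mathsf p)\mid\phi\wedge\phi\mid\phi\vee\phi,$$
where $A\in\mathcal A$ and $\mathsf p$ may contain repetitions. In *lax semantics*:

- $X\models\alpha$ iff $X_\alpha=X$;
- $X\models A(\mathsf p)$ iff $X[\mathsf p]\in A$;
- $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$;
- $X\models\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.

*Strict semantics* $\models^s$ also requires $Y\cap Z=\emptyset$ in the last clause. Entailment refers to all teams whose domain contains the variables involved.

The inclusion atom $\mathsf a\subseteq\mathsf b$ says that $X[\mathsf a]\subseteq X[\mathsf b]$. As in [15], its arguments may include $\top$ and $\bot$, and each placement of constants counts as a separate atom. It is *primitive* if $\mathsf a$ consists of constants. The atom $\mathsf p\Upsilon\mathsf q$ says that for every row there is a row with the same value of $\mathsf p$ and a different value of $\mathsf q$. The atom ${\neq}(p)$ says that the team is empty or $p$ takes both values.

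Yang's four families are the inclusion, primitive inclusion, anonymity and inconstancy atoms. The logic $\mathbf{CPL}(\dot\vee)$ has no atoms but a connective $\dot\vee$. A team satisfies $\phi\mathbin{\dot\vee}\psi$ if it is empty or can be divided as for $\phi\vee\psi$ with both parts nonempty.

For $z\in2^k$, let $\mathsf p^z$ be the conjunction of literals saying that $\mathsf p$ has value $z$, and put $\Theta_Z(\mathsf p)=\bigvee_{z\in Z}\mathsf p^z$. For an $N$-team $X$ we write $\Theta_X$, with $\mathsf p$ listing $N$. We use the familiar relativization (see e.g. [6])
$$\alpha\hookrightarrow\phi\;:=\;(\alpha\wedge\phi)\vee\neg\alpha .$$
In both semantics, $X$ satisfies $\alpha\hookrightarrow\phi$ iff $X_\alpha$ satisfies $\phi$.

In lax semantics, every formula $\phi(N)$ of $\mathbf{CPL}(\mathcal A)$ holds in the empty team and is union closed. It is also *local*: its truth in $X$ depends only on $X{\restriction}N$. The inductions in [15] prove this for any atoms. In strict semantics we have the following substitute. Write $Y\trianglelefteq X$ if $Y\subseteq X$ and $Y{\restriction}N=X{\restriction}N$.

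**Lemma 2.2.** *Let $\phi(N)$ belong to $\mathbf{CPL}(\mathcal A)$ or $\mathbf{CPL}(\dot\vee)$. In strict semantics:*

*(i) truth of $\phi$ is invariant under bijections between teams that preserve the values of the variables in $N$;*

*(ii) $\phi$ holds in $\emptyset$ and is preserved under disjoint unions;*

*(iii) $X\models^s\phi$ iff $F\models^s\phi$ for some finite $F\trianglelefteq X$.*

*Proof.* Items (i) and (ii) are immediate inductions. For (iii), first show by induction that $Y\trianglelefteq X$ and $Y\models^s\phi$ imply $X\models^s\phi$. At a disjunction, put each new row into a part that already has a row with the same values on $N$. The converse is another induction. For an atom or a classical formula, keep one row for each member of $X{\restriction}N$. For a binary connective, take the union of the two finite teams given by the induction hypothesis. ∎

A *multiteam* over $N$ is a function $m:2^N\to\mathbb N$, with support $\operatorname{supp}m=\{v:m(v)>0\}$. A finite team determines the multiteam that counts the rows extending each $v\in2^N$. A given $m$ arises from a team with $d$ variables outside $N$ iff all its values are at most $2^d$.

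Let $[\![\phi]\!]$ be the set of multiteams of finite teams that strictly satisfy $\phi(N)$. We say that $\phi$ *strictly defines* this set. By Lemma 2.2, $\phi\models^s\psi$ iff $[\![\phi]\!]\subseteq[\![\psi]\!]$. Moreover,
$$[\![\phi\wedge\psi]\!]=[\![\phi]\!]\cap[\![\psi]\!],\qquad[\![\phi\vee\psi]\!]=[\![\phi]\!]+[\![\psi]\!].$$

Write $m\trianglelefteq n$ if $m\le n$ pointwise and the supports are equal. A set $P$ of multiteams is *additive* if it contains $0$, is closed under sums, and is upward closed for $\trianglelefteq$. Every $[\![\phi]\!]$ is additive by Lemma 2.2. By Dickson's lemma, the set $\operatorname{Min}P$ of $\trianglelefteq$-minimal nonzero members of $P$ is finite. For additive $P$ we have
$$P=\sum_{m\in\operatorname{Min}P}U_m,\qquad\text{where }U_m=\{0\}\cup\{n:m\trianglelefteq n\}.\tag{1}$$

## 3. Expressive power and normal forms

### 3.1. Lax semantics

We first identify the subteams that inherit all formulas from a given team.

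**Definition 3.1.** For $N$-teams, write $Y\preceq X$ if $Y\subseteq X$ and
$$Z\models A(\mathsf p)\ \Longrightarrow\ Y\cap Z\models A(\mathsf p)$$
for all $Z\subseteq X$, all $A\in\mathcal A$ and all tuples $\mathsf p$ from $N$.

**Theorem 3.2.** *A set $P$ of $N$-teams is definable in lax semantics by a formula $\phi(N)$ of $\mathbf{CPL}(\mathcal A)$ iff it contains $\emptyset$, is closed under unions, and contains $Y$ whenever $Y\preceq X\in P$.*

*Proof.* We show by induction on $\phi$ that $Y\preceq X$ and $X\models\phi$ imply $Y\models\phi$. Classical formulas and conjunctions are clear. For an atom, take $Z=X$. If $X=X_1\cup X_2$ witnesses a disjunction, then $Y\cap X_i\preceq X_i$, so these two teams witness it for $Y$.

For the converse, put
$$\xi_X=\Theta_X\wedge\bigwedge\{\Theta_Z\hookrightarrow A(\mathsf p): Z\subseteq X,\ Z\models A(\mathsf p)\}.$$
There are only finitely many sets of $N$-teams, so finitely many conjuncts suffice. An $N$-team $Y$ satisfies $\xi_X$ iff $Y\preceq X$. In particular $X\models\xi_X$. The closure conditions now show that the normal form $\bigvee_{X\in P}\xi_X$ defines $P$. ∎

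Call $\mathcal A$ *separating* if, for each $x\in\{0,1\}$, there is $A_x\in\mathcal A$ such that $A_x(p,\dots,p)$ holds in the two-row $\{p\}$-team and fails in the one-row team with $p=x$. Each of Yang's four families is separating, by ${\neq}(p)$ or by $\top\subseteq p$ and $\bot\subseteq p$. So the next result contains [15, Theorem 3.7].

**Corollary 3.3.** *$\mathbf{CPL}(\mathcal A)$ defines all union closed properties containing $\emptyset$ iff $\mathcal A$ is separating. In that case $Y\preceq X$ iff $Y\in\{\emptyset,X\}$.*

*Proof.* If the condition fails for $x$, then the one-row team with $p=x$ is $\preceq$ the two-row team, so ${\neq}(p)$ is not definable. Suppose that $\mathcal A$ is separating, $Y\subseteq X$, $v\in Y$ and $u\in X\setminus Y$. Choose $p$ with $u(p)\ne v(p)$. Then $A_{v(p)}(p,\dots,p)$ holds in $\{u,v\}$ and fails in $\{v\}$, so $Y\not\preceq X$. ∎

Yang observed that inclusion logic without constants is not expressively complete. We can now say exactly what it defines. Call a valuation *constant* if it gives all variables in $N$ the same value.

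**Corollary 3.4.** *Inclusion logic without constants defines exactly the union closed properties $P\ni\emptyset$ such that $\{v\}\in P$ whenever $v$ is constant and belongs to a member of $P$.*

*Proof.* A team of constant valuations satisfies every such atom, so it is $\preceq$ every team containing it. Suppose instead that $Y\subseteq X$, that $v\in Y$ is not constant, and that $u\in X\setminus Y$. Choose $q$ with $u(q)\ne v(q)$, and $p$ with $v(p)=u(q)$. Then $p\subseteq q$ holds in $\{u,v\}$ and fails in $\{v\}$, so $Y\not\preceq X$. ∎

If atoms may take classical formulas as arguments, all the resulting logics lie in one chain. This case is covered by Definition 2.1, since such a substitution instance of an atom is again a union closed atom.

**Corollary 3.5.** *Let $\mathcal A$ be closed under substitution of classical formulas. There is $\kappa\in\{1,2,\dots,\infty\}$ such that the definable properties are the union closed $P\ni\emptyset$ that contain all subteams of their members of size at most $\kappa$. Every $\kappa$ occurs.*

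*Proof.* Let $\kappa+1$ be the least size of a set $W\in A\in\mathcal A$ that has a subset outside $A$, with $\kappa=\infty$ if there is none. If $|X|\le\kappa$, every subteam of $X$ is $\preceq X$.

Let $|X|>\kappa$ and $\emptyset\ne Y\subsetneq X$, and fix such $W$ and $A$ with $|W|=\kappa+1$. By union closure, $\{w\}\notin A$ for some $w\in W$. By minimality, no proper subset of $W$ containing $w$ belongs to $A$. Choose $Z\subseteq X$ of size $\kappa+1$ meeting both $Y$ and $X\setminus Y$. Some tuple of classical formulas maps $Z$ bijectively onto $W$ and sends a row of $Y$ to $w$. Hence $Y\not\preceq X$.

A finite $\kappa$ is attained by the atoms "the team is empty or $\mathsf p$ takes more than $\kappa$ values", and $\kappa=\infty$ by $\mathcal A=\emptyset$. ∎

### 3.2. Strict semantics

A decomposition $m=m'+m''$ is a *proper splitting* if neither of $\operatorname{supp}m'$ and $\operatorname{supp}m''$ contains the other. Both are then smaller than $\operatorname{supp}m$. By recursion on $|\operatorname{supp}m|$, define $n\sqsubseteq m$ to mean:

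- $\operatorname{supp}n\preceq\operatorname{supp}m$, and
- for every proper splitting $m=m'+m''$ there is a decomposition $n=n'+n''$ with $n'\sqsubseteq m'$ and $n''\sqsubseteq m''$.

By induction, $0\sqsubseteq m$ and $m\sqsubseteq m$.

**Theorem 3.6.** *(i) $\mathbf{CPL}(\dot\vee)$ strictly defines exactly the additive sets.*

*(ii) $\mathbf{CPL}(\mathcal A)$ strictly defines exactly the additive sets $P$ that contain $n$ whenever $n\sqsubseteq m\in P$.*

*Proof.* (i) The relevant disjunction of $m(v)$ copies of $\Theta_{\{v\}}$, for all $v\in\operatorname{supp}m$, defines $U_m$. Apply (1).

(ii) We show by induction on $\phi$ that $n\sqsubseteq m\in[\![\phi]\!]$ implies $n\in[\![\phi]\!]$. Only the case $\phi=\phi'\vee\phi''$ needs comment. Let $m=m'+m''$ witness it. If this splitting is proper, use the definition of $\sqsubseteq$. Otherwise we may assume $m'\trianglelefteq m$. Then $m\in[\![\phi']\!]$, so $n\in[\![\phi']\!]\subseteq[\![\phi]\!]$.

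For the converse, note that $[\![\xi_X]\!]=\{n:\operatorname{supp}n\preceq X\}$. Define recursively
$$\xi_m=\xi_{\operatorname{supp}m}\wedge\bigwedge\{\xi_{m'}\vee\xi_{m''}: m=m'+m''\text{ is a proper splitting}\}.$$
Then $[\![\xi_m]\!]=\{n:n\sqsubseteq m\}$. Hence $U_m\subseteq[\![\xi_m]\!]\subseteq P$ for $m\in\operatorname{Min}P$. By (1), the normal form $\bigvee_{m\in\operatorname{Min}P}\xi_m$ defines $P$. ∎

For separating $\mathcal A$ the recursion can be solved. Let $\mu_1\ge\dots\ge\mu_k$ be the positive values of a multiteam $m\ne0$. Call $m$ *admissible* if either $k=\mu_1=1$, or $k\ge2$ and
$$\mu_1\le2^{k-2}\qquad\text{and}\qquad\mu_1\le2^{j-2}(\mu_j+\dots+\mu_k)\quad\text{for }2\le j\le k.\tag{2}$$

**Theorem 3.7.** *Let $\mathcal A$ be separating. A set $P$ of multiteams is strictly definable in $\mathbf{CPL}(\mathcal A)$ iff it is additive and every member of $\operatorname{Min}P$ is admissible.*

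For instance, $U_m$ is definable when the positive values of $m$ are $(3,1,1,1)$ or $(4,2,1,1)$, but not when they are $(4,1,1,1)$. Yang's four families thus remain equivalent to each other, and they become strictly weaker than $\dot\vee$.

The difference disappears on teams with domain exactly $N$. There all five logics define precisely the properties that contain $\emptyset$ and are closed under disjoint unions. Indeed, each $U_m$ with $0/1$-valued $m\neq0$ is definable, and we can take sums of these sets.

The proof of Theorem 3.7 uses trees. A *split tree* is a finite tree with coloured leaves in which every inner node has two children, and the sets of colours below any two siblings are incomparable under inclusion. Its *profile* counts the leaves of each colour. Thus the profiles are generated from the unit vectors by adding pairs with incomparable supports. Two operations preserve split trees.

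- **(T1)** Give some leaves of one colour a colour that does not yet occur. An inclusion between the new colour sets would imply one between the old sets.
- **(T2)** In a tree with colours in $S$, replace each leaf, of colour $x$ say, by a split tree containing $x$ and no other colour from $S$. The colours from $S$ below an old node do not change.

Take the valuations in $2^N$ as colours. For $m\ne0$, let $\rho(m)$ be the pointwise maximum of all profiles $t\trianglelefteq m$. The characteristic vector of $\operatorname{supp}m$ is such a profile, so $\rho(m)\trianglelefteq m$.

**Lemma 3.8.** *If $\mathcal A$ is separating and $m,n\ne0$, then $n\sqsubseteq m$ iff $\rho(m)\trianglelefteq n$.*

*Proof.* By Corollary 3.3, both sides imply $\operatorname{supp}n=\operatorname{supp}m$. Assume this, and use induction on the size of the support.

Let $n\sqsubseteq m$, and let $t\trianglelefteq m$ be a profile. We show $t\le n$. This is clear for a unit vector. Otherwise $t=t'+t''$ for profiles with incomparable supports. Distributing $m-t$ gives a proper splitting $m=m'+m''$ with $t'\trianglelefteq m'$ and $t''\trianglelefteq m''$. Take $n=n'+n''$ with $n'\sqsubseteq m'$ and $n''\sqsubseteq m''$. Neither part has full support, so neither is $0$. By induction, $t'\le n'$ and $t''\le n''$.

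Conversely, let $\rho(m)\trianglelefteq n$, and let $m=m'+m''$ be a proper splitting. If $t'\trianglelefteq m'$ and $t''\trianglelefteq m''$ are profiles, then $t'+t''\trianglelefteq m$ is a profile. Maximizing each coordinate separately gives $\rho(m')+\rho(m'')\trianglelefteq\rho(m)\trianglelefteq n$. Hence $n=n'+n''$ with $\rho(m')\trianglelefteq n'$ and $\rho(m'')\trianglelefteq n''$, and the induction hypothesis applies. ∎

Put $\tau(c)=\lceil c/2\rceil$ for $c\ge2$, and $\tau(1)=\tau(0)=0$. For $c\geq1$, the iterate $\tau^j(c)$ equals $\lceil c/2^j\rceil$ if $c>2^{j-1}$, and $0$ otherwise. For a finite set $K$ and $y\in\mathbb N^K$, write $y(S)=\sum_{e\in S}y(e)$. Call $y$ *$c$-rich* if
$$y(K\setminus L)\ge\tau^{|L|}(c)\quad\text{for all }L\subseteq K.$$

**Lemma 3.9.** *If $c\ge1$ and $y$ is $c$-rich, there is a split tree with $c$ leaves and profile at most $y$.*

We prove this lemma in Section 3.3.

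**Lemma 3.10.** *A multiteam $m\neq0$ satisfies $\rho(m)=m$ iff it is admissible.*

*Proof.* We first bound profiles. Fix a colour $v$ and a set $L$ of other colours. For a profile $t$, put $\ell=|L\cap\operatorname{supp}t|$, and let $w$ be the number of leaves with colour outside $L\cup\{v\}$. We claim that
$$t(v)\le\begin{cases}2^\ell w&\text{if }w>0,\\ \max(1,2^{\ell-1})&\text{if }w=0.\end{cases}\tag{3}$$
This holds for unit vectors. Let $t=t'+t''$ at the root, with parameters $\ell',w'$ and $\ell'',w''$. The bound is nondecreasing in $\ell$ and $w$, so we may assume that $v$ occurs in both subtrees. If $w',w''>0$, add the two bounds.

Otherwise, say $w''=0$. A colour that occurs in $t''$ but not in $t'$ must lie in $L$. So $\ell''\ge1$, $\ell'\le\ell-1$ and $t''(v)\le2^{\ell-1}$. If $w'>0$, then $t(v)\le2^{\ell-1}w+2^{\ell-1}\le2^\ell w$. If $w'=0$, symmetry gives $1\le\ell',\ell''\le\ell-1$, so $t(v)\le2\cdot2^{\ell-2}$. This proves (3).

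Suppose $\rho(m)=m$. Choose $v$ with $m(v)=\mu_1$, and a profile $t\trianglelefteq m$ with $t(v)=\mu_1$. Apply (3) with $L=\operatorname{supp}m\setminus\{v\}$, and with $L$ the set of colours carrying $\mu_2,\dots,\mu_{j-1}$. This shows that $m$ is admissible.

Conversely, let $m$ be admissible with $k\ge2$, the case $k=1$ being trivial. Fix $v\in\operatorname{supp}m$, put $c=m(v)\leq\mu_1$, and let $y$ be the restriction of $m$ to $\operatorname{supp}m\setminus\{v\}$. Deleting $l\le k-2$ colours from $y$ leaves a total of at least $\mu_{l+2}+\dots+\mu_k\ge c/2^l$. Also $\tau^{k-1}(c)=0$, because $c\le2^{k-2}$. So $y$ is $c$-rich.

Take the tree given by Lemma 3.9. Using (T2), replace each leaf of colour $x$ by two leaves coloured $x$ and $v$. Then attach the missing colours of $\operatorname{supp}m$ one at a time, each as a leaf under a new root. The resulting profile $t$ satisfies $t\trianglelefteq m$ and $t(v)=m(v)$. Hence $\rho(m)=m$. ∎

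*Proof of Theorem 3.7.* By Theorem 3.6 and Lemma 3.8, an additive set $P$ is definable iff $\rho(m)\in P$ for every nonzero $m\in P$. Since $\rho$ is monotone for $\trianglelefteq$ and $\rho(m)\trianglelefteq m$, this holds iff $\rho$ fixes every member of $\operatorname{Min}P$. Apply Lemma 3.10. ∎

### 3.3. Proof of Lemma 3.9

We use Frank's discrete sandwich theorem [4]. It says that if $g\le f$ are integer valued set functions on a finite set, both zero at $\emptyset$, with $g$ supermodular and $f$ submodular, then some integer vector $z$ satisfies $g(S)\le z(S)\le f(S)$ for all $S$. Applying it repeatedly, first with $g=g_1$ and $f=y-\sum_{i>1}g_i$, gives the following.

**(D)** Let $g_1,\dots,g_\nu$ be nonnegative, integer valued, supermodular and zero at $\emptyset$. If $y\in\mathbb N^K$ and $y(S)\ge\sum_ig_i(S)$ for all $S$, then $y=\sum_iz_i$ with $z_i\in\mathbb N^K$ and $z_i(S)\ge g_i(S)$ for all $S$.

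A convex function of $|S\cap K'|$, for fixed $K'$, is supermodular in $S$. The sequences $\tau^j(c)$ and $\lceil c/2^j\rceil$ are convex in $j$, because $x-\tau(x)$ and $x-\lceil x/2\rceil$ are nondecreasing in $x$. This gives supermodularity in both uses of (D) below.

We argue by induction on $c$, and for fixed $c$ on $k=|K|$. The case $c=1$ is trivial, so let $c\ge2$. We may assume that $y$ is positive on $K$. Taking $L=K$ gives $c\le2^{k-1}$. If $k=2$, then $c=2$ and two leaves of different colours suffice. So let $k\ge3$, and choose distinct colours $a,b$ with $y(b)\le y(a)\le y(e)$ for every other colour $e$.

**Case 1: $c\le2^{k-2}$.** Merge $a$ and $b$ into one colour of weight $y(a)+y(b)$. We check that the new vector is $c$-rich. Only sets $L$ containing the merged colour need attention. Let $S$ be the complement of such an $L$, and put $j=|L|=k-1-|S|$.

If $|S|\le1$, then $\tau^j(c)\le|S|\le y(S)$. If $|S|\ge2$, then $2y(S)\ge y(S\cup\{a,b\})\ge\tau^{j-1}(c)$, so again $y(S)\ge\tau^j(c)$. Apply the induction hypothesis, and separate $a$ from $b$ using (T1).

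From now on $2^{k-2}<c\le2^{k-1}$. Put $h(s)=\tau^{k-s}(c)$, so that richness says $y(S)\ge h(|S|)$. We have
$$h(0)=0,\quad h(1)=1,\quad h(2)=2,\qquad h(s+1)\in\{2h(s)-1,\,2h(s)\}\quad(1\le s<k).$$

**Case 2: $y(S)=h(s)$ for some $S$ of size $s$ with $2\le s\le k-1$.** Put $\nu=h(s)$, $L=K\setminus S$ and $j=|L|$. Then $2\le\nu<c$, and the restriction of $y$ to $S$ is $\nu$-rich. By induction, there is a split tree within this restriction, with leaf colours $x_1,\dots,x_\nu$.

Since $\nu=\lceil c/2^j\rceil$, we can write $c=d_1+\dots+d_\nu$ with $d_i=2^j$ for $i<\nu$ and $1\le d_\nu\le2^j$. For $R\subseteq L$ put $g_i(R)=\lceil d_i/2^{j-|R|}\rceil-1$. Then
$$\sum_ig_i(R)=h(s+|R|)-\nu\le y(S\cup R)-y(S)=y(R).$$
By (D), the restriction of $y$ to $L$ is a sum of vectors $z_i\ge g_i$.

Add one unit of colour $x_i$ to $z_i$. Deleting $l$ colours of $L$ from this vector leaves at least $w=\lceil d_i/2^l\rceil$. Deleting $x_i$ as well leaves at least $w-1\ge\tau(w)$. So the vector is $d_i$-rich, and induction gives a split tree with $d_i$ leaves within it. By (T1) we may assume that $x_i$ occurs in this tree. Substituting these trees for the $\nu$ leaves, by (T2), finishes the case.

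**Case 3: $y(S)\ge h(|S|)+1$ whenever $2\le|S|\le k-1$.** Then $y(a)+y(b)\ge3$, so every colour except possibly $b$ has weight at least $2$. Put $c'=\lceil c/2\rceil$ and $c''=\lfloor c/2\rfloor$. For $0\le s\le k-1$, we have $\tau^{k-1-s}(c')=h(s)$, and we put $h''(s)=\tau^{k-1-s}(c'')\le h(s)$. We claim that
$$y(S)\ge h(|S\setminus\{b\}|)+h''(|S\setminus\{a\}|)\quad\text{for all }S\subseteq K.\tag{4}$$
Let $s=|S|$.

*Suppose $a,b\in S$.* If $s=k$, the right side of (4) is $c$. Otherwise it is at most $2h(s-1)\le h(s)+1\le y(S)$.

*Suppose $a,b\notin S$.* It suffices to show $y(S)\ge2h(s)$. For $s\le2$ this follows from $y(S)\ge2s$. For $s\ge3$ we have $h(s)\ge3$, and by the choice of $a$ and $b$,
$$y(S)\ge\tfrac35\,y(S\cup\{a,b\})\ge\tfrac35(4h(s)-3)>2h(s)-1.$$

*Suppose $S$ contains exactly one of $a,b$, and let $e$ be the other.* The right side of (4) is at most $h(s)+h(s-1)$. For $s=1,2$, this is $1,3$ respectively, and (4) holds.

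For $s=3$ we have $y(S)\ge5$, which suffices unless $h(3)=4$ and $y(S)=5$. In that event $b\in S$, $y(a)=2$ and $y(S\cup\{a\})=7\le h(4)$. The assumption of Case 3 then forces $k=4$ and $c=7$. So the right side of (4) is $h(2)+h''(3)=5$.

For $s\ge4$ we have $y(S)>3y(e)$, so $y(S)>\frac34y(S\cup\{e\})$. If $s\le k-2$, then $y(S\cup\{e\})\ge h(s+1)+1\ge2h(s)$. Hence $y(S)\ge\lceil3h(s)/2\rceil=h(s)+h(s-1)$. If $s=k-1$, then $y(S)\ge\lceil3c/4\rceil$. The right side of (4) is then $c-\lfloor c/4\rfloor$ or $\lceil c/4\rceil+\lfloor c/2\rfloor$, and both are at most $\lceil3c/4\rceil$. This proves (4).

By (4) and (D), $y=y'+y''$, where $y'$ is $c'$-rich on $K\setminus\{b\}$ and $y''$ is $c''$-rich on $K\setminus\{a\}$. Induction gives a tree with $c'$ leaves within $y'$ that avoids $b$, and a tree with $c''$ leaves within $y''$ that avoids $a$.

If $a$ is missing from the first tree, it is used in neither, and (T1) lets us give it to one leaf of the first tree. Likewise we may assume that $b$ occurs in the second. The two colour sets are now incomparable, and joining the trees under a new root completes the proof. ∎

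## 4. Axiomatizations

Our rules for an atom $A$ of arity $k$ depend on two descriptions of it:

- a set $\mathcal G_A\subseteq A\setminus\{\emptyset\}$ such that every member of $A$ is a union of members of $\mathcal G_A$;
- a set $\mathcal H_A$ of pairs $(z,C)$, with $z\in2^k$ and $C\subseteq2^k$, such that $Z\in A$ iff $Z\cap C\ne\emptyset$ whenever $(z,C)\in\mathcal H_A$ and $z\in Z$.

Any such choices will do, and they always exist. For $\mathcal H_A$, take all pairs whose condition holds throughout $A$. If $Z\notin A$, then by union closure some $z\in Z$ belongs to no member of $A$ contained in $Z$. The pair $(z,2^k\setminus Z)$ then excludes $Z$.

We write natural deduction with finite sequents, with reflexivity, weakening and cut built in. For infinite $\Gamma$, the notation $\Gamma\vdash\phi$ refers to some finite subset. The letter $\Delta$ denotes a set of classical formulas.

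**Definition 4.1.** Both systems contain the following basic rules, which correspond to those for the classical connectives in [15]:

- $\Delta\vdash\alpha$ whenever $\Delta$ classically entails $\alpha$, and $\bot\vdash\phi$;
- the usual rules $\wedge$I, $\wedge$E and $\vee$I;
- ($\vee$E) from $\Delta,\phi\vdash\chi$ and $\Delta,\psi\vdash\chi$ infer $\Delta,\phi\vee\psi\vdash\chi$.

Both also contain the following, for all $A\in\mathcal A$, $(z,C)\in\mathcal H_A$ and $Z\in\mathcal G_A$:

- ($\hookrightarrow\wedge$) $\ \alpha\hookrightarrow\phi,\ \alpha\hookrightarrow\psi\vdash\alpha\hookrightarrow(\phi\wedge\psi)$;
- ($A$U) $\ \alpha\hookrightarrow A(\mathsf p),\ \beta\hookrightarrow A(\mathsf p)\vdash(\alpha\vee\beta)\hookrightarrow A(\mathsf p)$;
- ($A$E) $\ A(\mathsf p),\ \neg\Theta_C(\mathsf p)\vdash\neg\mathsf p^z$;
- ($A$I) from $\Gamma,\neg(\alpha\wedge\mathsf p^u)\vdash\chi$ for each $u\in Z$, and $\Gamma,(\alpha\wedge\Theta_Z(\mathsf p))\hookrightarrow A(\mathsf p)\vdash\chi$, infer $\Gamma\vdash\chi$.

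The *lax system* $\vdash$ has one more rule:

- ($\hookrightarrow\vee$) $\ \alpha\hookrightarrow\phi,\ \beta\hookrightarrow\psi\vdash(\alpha\vee\beta)\hookrightarrow(\phi\vee\psi)$.

The *strict system* $\vdash^s$ has ($\hookrightarrow\vee$) with the extra assumption $\neg(\alpha\wedge\beta)$, and the rule

- (Split) from $\Gamma,(\alpha\wedge r)\hookrightarrow\phi,(\alpha\wedge\neg r)\hookrightarrow\psi\vdash^s\chi$ infer $\Gamma,\alpha\hookrightarrow(\phi\vee\psi)\vdash^s\chi$, provided that the variable $r$ does not occur in the conclusion.

For anonymity atoms, let $\mathcal G$ consist of the sets $\{xy,xy'\}$ with $y\ne y'$. Let $\mathcal H$ consist of the pairs $(xy,\{xy':y'\ne y\})$. Then the introduction rule has three premises, and the elimination rule is classically equivalent to
$$\mathsf p\Upsilon\mathsf q,\ \mathsf p^x\to\mathsf q^y\vdash\neg\mathsf p^x .$$
The next theorem therefore solves the first problem from the introduction.

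**Theorem 4.2.** *For every set $\mathcal A$ of union closed atoms and every set $\Gamma\cup\{\chi\}$ of $\mathbf{CPL}(\mathcal A)$-formulas:*

*(i) $\Gamma\models\chi$ iff $\Gamma\vdash\chi$;*

*(ii) $\Gamma\models^s\chi$ iff $\Gamma\vdash^s\chi$, provided that infinitely many variables do not occur in $\Gamma$. In particular this holds for finite $\Gamma$.*

We need two preparations. In both systems, $\top\hookrightarrow\phi$ is interderivable with $\phi$, and one application of $\vee$E gives

- (Mon) if $\Delta\vdash\alpha\leftrightarrow\beta$ and $\Delta,\alpha,\phi\vdash\psi$, then $\Delta,\alpha\hookrightarrow\phi\vdash\beta\hookrightarrow\psi$.

The following lemma carries out, inside the calculus, the computation of maximal satisfying subteams used for model checking in [10].

**Lemma 4.3.** *For each $\phi(N)$ and each $N$-team $Y$, there is $W\subseteq Y$ such that $W\models\phi$ and $\Theta_Y,\phi\vdash\Theta_W$. Only rules common to both systems are needed.*

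*Proof.* Use induction on $\phi$. If $\phi$ is classical, take $W=Y_\phi$. For a disjunction, take the union of the teams obtained for the disjuncts and use $\vee$E.

In the other cases it suffices to find, whenever $Y\not\models\phi$, a proper subteam $Y'$ with $\Theta_Y,\phi\vdash\Theta_{Y'}$, since this step can be iterated. For a conjunction, apply the induction hypothesis to a conjunct that fails in $Y$. For $A(\mathsf p)$, choose $(z,C)\in\mathcal H_A$ with $z\in Y[\mathsf p]$ and $Y[\mathsf p]\cap C=\emptyset$. Then $\Theta_Y\vdash\neg\Theta_C(\mathsf p)$, and ($A$E) lets us delete the rows where $\mathsf p$ has value $z$. ∎

*Proof of Theorem 4.2.* **Soundness.** Adding variables to the domain of a team, with arbitrary values, does not affect satisfaction. So we may assume that all variables are in the domain.

The rule $\vee$E is sound because classical formulas are downward closed and $\chi$ is preserved under unions, or under disjoint unions in the strict case. For ($A$I), either some $u\in Z$ is missing from $X_\alpha[\mathsf p]$, or $X_{\alpha\wedge\Theta_Z(\mathsf p)}[\mathsf p]=Z\in A$. So one of the premises applies to $X$.

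For (Split), let $X$ satisfy the assumptions of the conclusion. Shift the columns of the infinitely many variables not occurring in the conclusion, so that $r$ becomes free and no rows are identified. Give $r$ the value $1$ exactly on the part of $X_\alpha$ chosen for $\phi$. The new team satisfies $\chi$ by the premise, and so does $X$ by Lemma 2.2(i). The other rules are immediate.

**Completeness.** In this part, $\vdash$ and $\models$ refer to the system and semantics in question. Suppose $\Gamma\nvdash\chi$. Enumerate all formulas, and add each in turn unless this would make $\chi$ derivable. In the strict case, whenever $\alpha\hookrightarrow(\phi\vee\psi)$ passes this test, also add $(\alpha\wedge r)\hookrightarrow\phi$ and $(\alpha\wedge\neg r)\hookrightarrow\psi$ for a fresh variable $r$. By (Split), $\chi$ remains underivable.

We obtain a maximal set $\Gamma^*\supseteq\Gamma$ with $\Gamma^*\nvdash\chi$. It is closed under derivability. Let $X$ be the team of all valuations, on all variables, that satisfy the classical members of $\Gamma^*$. By classical compactness, a classical formula belongs to $\Gamma^*$ iff it holds in $X$. We prove by induction on $\phi$ that, for all $\alpha$,
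$$(\alpha\hookrightarrow\phi)\in\Gamma^*\iff X_\alpha\models\phi.\tag{5}$$
Taking $\alpha=\top$ then gives $X\models\Gamma$ and $X\not\models\chi$, as required.

For classical $\phi$, (5) is already known. Conjunctions follow from (Mon) and ($\hookrightarrow\wedge$). In the remaining cases, let $N$ contain the variables of $\alpha$ and $\phi$, and put $Y=X_\alpha{\restriction}N$.

*Left to right, for atoms and for lax disjunctions.* Take $W$ from Lemma 4.3. Since $\alpha\to\Theta_Y$ holds in $X$, it belongs to $\Gamma^*$. By (Mon), so does the classical formula $\alpha\hookrightarrow\Theta_W$. Hence $Y\subseteq W$, so $Y=W\models\phi$. Locality, which holds for atoms in both semantics, gives $X_\alpha\models\phi$.

*Left to right, for strict disjunctions.* Apply the induction hypothesis to the two formulas added with the fresh variable $r$.

*Right to left, for atoms.* If $X_\alpha=\emptyset$, use $\neg\alpha\in\Gamma^*$ and $\vee$I. Otherwise write $X_\alpha[\mathsf p]=Z_1\cup\dots\cup Z_l$ with $Z_i\in\mathcal G_A$, and put $\beta_i=\alpha\wedge\Theta_{Z_i}(\mathsf p)$. For each $u\in Z_i$, the formula $\neg(\alpha\wedge\mathsf p^u)$ fails in $X$. By maximality, adding it to $\Gamma^*$ makes $\chi$ derivable. Therefore ($A$I) and maximality force $(\beta_i\hookrightarrow A(\mathsf p))\in\Gamma^*$. Since $\alpha\leftrightarrow\bigvee_i\beta_i$ holds in $X$, the rules ($A$U) and (Mon) finish this case.

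*Right to left, for $\phi=\phi_1\vee\phi_2$.* Let $X_\alpha=X_1\cup X_2$ witness the disjunction, and put $Y_i=X_i{\restriction}N$. We find $\beta_1,\beta_2$ with $X_{\beta_i}\models\phi_i$ and $X\models\alpha\leftrightarrow(\beta_1\vee\beta_2)$. In the strict case they will also be classically incompatible. The induction hypothesis, ($\hookrightarrow\vee$) and (Mon) then give the claim.

In the lax case, take $\beta_i=\Theta_{Y_i}$ and use locality. In the strict case, Lemma 2.2(iii) gives disjoint finite teams $F_i\trianglelefteq X_i$ satisfying $\phi_i$. Choose a classical $\gamma$ that is true in every row of $F_1$ and false in every row of $F_2$. Put
$$\beta=\Theta_{Y_1}\wedge(\gamma\vee\neg\Theta_{Y_2}),\qquad\beta_1=\alpha\wedge\beta,\qquad\beta_2=\alpha\wedge\neg\beta .$$
Then $F_i\trianglelefteq X_{\beta_i}$, so $X_{\beta_i}\models\phi_i$ by Lemma 2.2(iii). ∎

## 5. Locality and interpolation

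Locality fails under strict semantics [5, 15]. Theorem 3.7 tells us exactly how many additional variables can matter.

**Theorem 5.1.** *Let $N\ne\emptyset$ and $d=2^{|N|}-2$. If $\phi(N),\psi(N)$ belong to $\mathbf{CPL}(\mathcal A)$ and $\phi\not\models^s\psi$, there is a counterexample with at most $d$ variables outside $N$. For separating $\mathcal A$, the number $d$ cannot be lowered. For $\mathbf{CPL}(\dot\vee)$, there is no bound depending only on $N$.*

*Proof.* By adding $\neq$, we may assume that $\mathcal A$ is separating. Some $m\in\operatorname{Min}[\![\phi]\!]$ lies outside $[\![\psi]\!]$. It is admissible, so its values are at most $2^d$, and $d$ additional variables suffice to realize it.

For optimality, let $m$ have the value $2^d$ at every valuation. It satisfies (2), so some $\phi$ defines $U_m$. Every counterexample to $\phi\models^s\bot$ needs at least $d$ additional variables. In $\mathbf{CPL}(\dot\vee)$, the same argument works with arbitrarily large values of $m$. ∎

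A logic has *Craig interpolation* if, whenever $\phi$ entails $\psi$, there is a formula $\theta$ in their common variables such that $\phi$ entails $\theta$ and $\theta$ entails $\psi$. It has *uniform interpolation* if every $\phi(K)$ has, for each $N\subseteq K$, a consequence $\theta(N)$ that entails every consequence $\psi(M)$ of $\phi$ with $K\cap M\subseteq N$.

D'Agostino's argument [2], as presented in [15], derives uniform interpolation from locality and expressive completeness for a class closed under projections. Item (i) below adapts that argument to multiteams.

**Theorem 5.2.** *(i) Under strict semantics, $\mathbf{CPL}(\dot\vee)$ is not local but has uniform interpolation.*

*(ii) Under strict semantics, $\mathbf{CPL}(\mathcal A)$ lacks Craig interpolation for every separating $\mathcal A$.*

*(iii) Under lax semantics, inclusion logic without constants is local but lacks Craig interpolation.*

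*Proof.* (i) The formula $\top\mathbin{\dot\vee}\top$ says that a nonempty team has at least two rows, so it is not local.

Given $\phi(K)$ and $N\subseteq K$, let $\pi$ send a multiteam over $K$ to the multiteam over $N$ obtained by summing over extensions. The set $\pi[\![\phi]\!]$ contains $0$ and is closed under sums. It is upward closed for $\trianglelefteq$, because an additional copy of $v\in\operatorname{supp}\pi(m)$ can be lifted to an extension of $v$ in $\operatorname{supp}m$. By Theorem 3.6(i), some $\theta(N)$ defines this set. Clearly $\phi\models^s\theta$.

Suppose $\phi\models^s\psi(M)$ with $K\cap M\subseteq N$. Let $X\models^s\theta$ be a finite team whose domain contains $N\cup M$. Its multiteam over $N$ is $\pi(m)$ for some $m\in[\![\phi]\!]$. For each $v\in2^N$, match the rows of $X$ extending $v$ with the copies of extensions of $v$ counted by $m$. Each matched pair determines a valuation on $K\cup M$.

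Use further variables to keep these valuations distinct. The resulting team has multiteam $m$ over $K$, so it satisfies $\phi$ and hence $\psi$. By Lemma 2.2(i), $X\models^s\psi$. Thus $\theta\models^s\psi$.

(ii) The conjunction $A_0(p,\dots,p)\wedge A_1(p,\dots,p)$ expresses ${\neq}(p)$. Put
$$\phi={\neq}(p)\wedge(p\hookrightarrow{\neq}(q)),\qquad\psi=\big({\neq}(p)\wedge(p\vee r)\big)\vee\big({\neq}(p)\wedge(p\vee\neg r)\big).$$
A nonempty team satisfying $\phi$ has a row with $p=0$ and at least two rows with $p=1$. If $r$ is constant on the rows with $p=0$, the whole team satisfies one disjunct of $\psi$. Otherwise, divide those rows according to $r$, and distribute the rows with $p=1$ so that each part gets at least one. Thus $\phi\models^s\psi$.

Suppose $\theta(p)$ is an interpolant. Then $[\![\theta]\!]$ contains a multiteam whose support has size two. A minimal such multiteam is admissible, so both its values are $1$. Hence $\theta$ holds in every team in which $p$ takes both values. In particular it holds in the team with rows $pr=10,00,01$. But $\psi$ fails there: the last two rows must go to different parts, and each part needs the first row.

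(iii) We have $(p\leftrightarrow\neg q)\wedge(p\subseteq q)\models r\subseteq p$, because the left side forces $p$ to take both values in a nonempty team. An interpolant $\theta(p)$ would hold in the two-row $\{p\}$-team. Both rows are constant valuations, so $\theta$ would be valid by Corollary 3.4. But $r\subseteq p$ is not valid. ∎

Item (i) answers the third problem from the introduction negatively. It is consistent with the failure of interpolation exhibited in [15], which concerns a fragment whose teams are restricted to four variables.

## 6. Conclusion and further directions

For every set of union closed atoms, we have characterized definability and axiomatized consequence under both semantics. For the expressively complete logics, the inequalities (2) give the exact counting power of strict disjunction.

Several questions remain. For atoms that are not separating, our description of strict definability is the recursion of Theorem 3.6, and we have no closed form like (2). We have not axiomatized $\mathbf{CPL}(\dot\vee)$ under strict semantics. Our systems use cut, so the cut-free calculi asked for in [15] are still to be found. Finally, Theorem 5.2(iii) raises the question of exactly which sets of atoms give interpolation under lax semantics.
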